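\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{quest*}{Question}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\D}{\partial}
\newcommand{\ball}{\overline{\mathbb H}{}^3}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[]{Cantor set complements covering hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every hyperbolic integral homology $3$-sphere is covered by the complement of a Cantor set in $\BS^3$, and that every hyperbolic $3$-manifold of finite volume is covered by a five-sheeted cover of such a complement. The number five is optimal.
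\end{abstract}

\maketitle

\section{Introduction}

The homology of the complement of a Cantor set in $\BS^3$ does not depend on the embedding, but it has been known since Antoine \cite{Antoine} that the fundamental group does. Souto and Stover \cite{SS} proved that the complement can even carry a complete hyperbolic metric. Later, Cremaschi and Vargas Pallete \cite{CVP} showed that such examples are plentiful: every hyperbolic $3$-manifold which embeds in $\BS^3$, has no rank two cusps, and is exhausted by compact $\pi_1$-injective submanifolds is a geometric limit of hyperbolic Cantor set complements. Both constructions have the whole of $\PSL_2\BC$ at their disposal. The aim of this note is to find Cantor set complements inside a lattice given in advance:

\begin{sat}\label{sat1}
Let $N$ be a closed hyperbolic $3$-manifold with $H_1(N;\BZ)=0$, let $W$ be $\BS^3$ or any other closed connected orientable $3$-manifold, and let $R>0$. There are a Cantor set $C\subset W$ of Hausdorff dimension $1$ and a covering map
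$$W\setminus C\to N$$
such that the induced complete hyperbolic metric on $W\setminus C$ has injectivity radius at least $R$ at every point.
\end{sat}

No Cantor set of smaller Hausdorff dimension has hyperbolic complement. Concerning the injectivity radius, examples containing a large embedded ball were obtained in \cite{CVP}. A lower bound at every point is in contrast with the case of hyperbolic link complements in $\BS^3$, which always contain a closed geodesic of length less than $7.4$ \cite{AR}.

One would like to drop the assumption on $H_1(N;\BZ)$. This cannot be done, but a cover of degree five removes the obstruction for every manifold, with or without cusps:

\begin{sat}\label{sat2}
Let $N'$ be any complete hyperbolic $3$-manifold of finite volume. The Cantor set in Theorem \ref{sat1} can be chosen so that, in addition, some connected five-sheeted cover of $W\setminus C$ covers $N'$, again with injectivity radius at least $R$.
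\end{sat}

\begin{prop}\label{sharp}
Let $N'$ be a hyperbolic $3$-manifold of finite volume which fibers over the circle, and let $C$ be a Cantor set in a closed connected orientable $3$-manifold $W$. Then no cover of $W\setminus C$ with at most four sheets covers $N'$.
\end{prop}

We do not claim in Theorem \ref{sat2} that the metrics pulled back from $N$ and from $N'$ agree. Since $\pi_1(\BS^3\setminus C)$ is perfect, it has no subgroups of index $2$, $3$ or $4$. Thus for $W=\BS^3$ the least number of sheets needed for a given $N'$ is either $1$ or $5$. It is $1$ for homology spheres and $5$ for fibered manifolds, such as the figure-eight knot complement. We do not decide between the two values in general:

\begin{quest*}
Which hyperbolic $3$-manifolds of finite volume, besides those covered by a homology sphere, are covered by the complement of a Cantor set in $\BS^3$?
\end{quest*}

Like Cremaschi and Vargas Pallete, we grow $W\setminus C$ from a ball by attaching $1$-handles and thickened surfaces, the latter taking the place of $2$-handles. The main point is to find these surfaces in a given lattice. We prove in Proposition \ref{fill} that one can attach a connected surface of any sufficiently large genus along any essential multicurve in the conformal boundary, provided that a homology class and a spin parity vanish. The cobordism group used in the proof is modeled on the good pants homology of Kahn and Markovic \cite{KM2} and on the panted cobordism group of Liu and Markovic \cite{LM}, where the same two obstructions appear; see also \cite{Sun}. Our curves are arbitrary, however, and we use no estimates on good pants. We rely instead on the ubiquity of closed surface subgroups and on subgroup separability.
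\medskip

In section \ref{sec-klein} we recall what we need about Kleinian groups and construct surface groups whose limit sets follow given curves. Surfaces with prescribed boundary are the subject of section \ref{sec-fill}. Section \ref{sec-five} contains a lemma on five-sheeted covers of surfaces, needed only for Theorem \ref{sat2}. The results above are proved in section \ref{sec-cantor}.

\section{}\label{sec-klein}
Our general reference for Kleinian groups is \cite{Marden}. Manifolds are smooth and oriented, corners are rounded without comment, and homology has integer coefficients unless otherwise indicated. In this section and the next we fix $R>0$ and a hyperbolic manifold $N=\BH^3/\Lambda$ of finite volume, with no assumption on its homology.

Let $\ball=\BH^3\cup\BS^2$. For $\Gamma\subset\Lambda$ we write $L(\Gamma)$ for the limit set, $\Omega(\Gamma)$ for its complement in $\BS^2$, and $K(\Gamma)=(\BH^3\cup\Omega(\Gamma))/\Gamma$. The group $\Gamma$ is convex cocompact if $K(\Gamma)$ is compact. By a \emph{surface group} we mean a quasi-Fuchsian group $\Sigma$ such that $K(\Sigma)$ is the product of a closed surface and an interval. We will use the following results.
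\begin{itemize}
\item[(F1)] Any two disjoint closed round disks in $\BS^2$ are separated by the limit set of a surface group contained in $\Lambda$. This is due to Kahn and Markovic \cite{KM1} if $N$ is closed and to Cooper and Futer \cite[Theorem 1.1]{CF} in general; see also \cite{KW}.
\item[(F2)] Every finitely generated subgroup of $\Lambda$ is an intersection of subgroups of finite index \cite[Corollary 9.4]{Agol}, \cite{Wise}.
\item[(F3)] If $\Gamma$ is convex cocompact and $\Omega(\Gamma)\neq\emptyset$, then its finitely generated subgroups are convex cocompact \cite[Proposition 7.1]{Morgan}. If $A,B\subset\Lambda$ are convex cocompact, then so is $A\cap B$, and $L(A\cap B)=L(A)\cap L(B)$ \cite{SuSw}.
\end{itemize}

A \emph{$\Lambda$-manifold} is a compact $3$-manifold $K$ without closed components, together with an atlas of charts to $\ball$ whose transition maps are locally given by elements of $\Lambda$. Its interior is hyperbolic and comes with a local isometry to $N$. Every connected $\Lambda$-manifold is isomorphic to $K(\Gamma)$ for a convex cocompact $\Gamma\subset\Lambda$. Indeed, the charts at the boundary show that the interior is complete, so that it is $\BH^3/\Gamma$. The developing map of $K$ is open and is injective on the interior, hence injective. It identifies $K$ with an open and compact subset of $K(\Gamma)$, that is, with $K(\Gamma)$. In particular, cutting and pasting $\Lambda$-manifolds always yields manifolds whose components are $\pi_1$-injective in $N$.

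An element of $\Lambda$ is \emph{long} if it is loxodromic with translation length greater than $R$. A $\Lambda$-manifold is \emph{thick} if all its closed geodesics are longer than $R$. For loxodromic $g$ we denote by $V_g$ the solid torus $K(\langle g\rangle)$. A pair $(g,h)$ is \emph{good} if it is a free basis of a convex cocompact group $\Gamma\subset\Lambda$ with $K(\Gamma)$ thick.

Let $H_0,H_1$ be disjoint subsets of a $\Lambda$-manifold $K$, each identified by a chart with a closed half-space of $\ball$. We call $x\in\Lambda$ a \emph{pairing} if it maps the closure of $\ball\setminus H_0$ onto a half-space $H_x\subset H_1$ whose bounding plane is at distance greater than $R$ from that of $H_1$. Removing $H_0$ and $H_x$ and gluing their bounding planes by $x$, we get a $\Lambda$-manifold $K_x$. Topologically, it is $K$ with a $1$-handle attached.

\begin{lem}\label{handle}
Every class in $H_1(N)$ is represented by a pairing, and if $K$ is thick then so is $K_x$. Moreover:
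\begin{enumerate}
\item If $g$ and $h$ are long, then $(g,h')$ is good for some conjugate $h'$ of $h$.
\item If $g_1,\dots,g_m$ are long and $b_1,\dots,b_m\in\Lambda$, then there is $y\in\Lambda$ such that all the pairs $(g_i,b_iy)$ are good.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b\in\Lambda$, and let $z\in\Lambda$ be loxodromic with repelling and attracting fixed points $z^-,z^+$. If $z^-$ is interior to $H_0\cap\BS^2$ and $bz^+$ is interior to $H_1\cap\BS^2$, then $bz^n$ is a pairing for large $n$. The pairs $(z^-,z^+)$ with $z\in[\Lambda,\Lambda]$ are dense in $\BS^2\times\BS^2$, because $L([\Lambda,\Lambda])=\BS^2$. This proves the first claim. A closed geodesic in $K_x$ either misses the glued plane and lies in $K$, or crosses $H_1\setminus H_x$ from one bounding plane to the other. This proves the second.

For (1), join $V_g$ and $V_h$ by a handle. For (2), choose $z$ so that $z^-$ and $b_iz^+$ project to distinct points of $\D V_{g_i}$ for each $i$, take small half-spaces about these points, and let $y$ be a high power of $z$.
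\end{proof}

The next lemma is a form of the virtual combination theorems of Gitik \cite{Gitik} and of Baker and Cooper \cite{BC}. We include the argument because we need to control the limit set.

\begin{lem}\label{combine}
Let $A,B\subset\Lambda$ be infinite convex cocompact groups and let $\delta>0$. There are finite index subgroups $A'\subset A$ and $B'\subset B$, both containing $D=A\cap B$, such that $\langle A',B'\rangle$ is convex cocompact and its limit set lies in the $\delta$-neighborhood of $L(A)\cup L(B)$.
\end{lem}
\begin{proof}
Let $o$ be the center of $\ball$ and write $|x|=d(o,xo)$. For every $r$ there is $r'$ such that a point within $r$ of both $Ao$ and $Bo$ is within $r'$ of $Do$. Indeed, if $d(ao,bo)\le 2r$ then $a^{-1}b$ belongs to a fixed finite set, and $a^{-1}b=a_0^{-1}b_0$ implies $aa_0^{-1}\in D$.

Given $a\in A$ and $b\in B$, set $t=\frac12(|a|+|b|-|ab|)$. The points at distance $t$ from $o$ on $[o,a^{-1}o]$ and $[o,bo]$ are uniformly close to each other. Since $Ao$ and $Bo$ are quasiconvex, both points are within $\kappa$ of $eo$ for some $e\in D$, where $\kappa$ depends only on $A$ and $B$. Hence
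\begin{equation}\label{shorten}
t>\kappa\quad\Longrightarrow\quad |ae|+|e^{-1}b|<|a|+|b|,
\end{equation}
and the same holds with $A$ and $B$ interchanged.

Let $T$ be large. By (F2) and (F3) we can choose $A',B'\supset D$ of finite index with $|x|\ge T$ for all $x\in(A'\cup B')\setminus D$. Write $x\in\langle A',B'\rangle\setminus D$ as a product $x_1\cdots x_n$ of elements of $A'\cup B'$, minimizing first $n$ and then $\sum|x_i|$. The factors lie alternately in $A'\setminus D$ and $B'\setminus D$. The broken geodesic through $o,x_1o,x_1x_2o,\dots,xo$ has segments of length at least $T$, and by \eqref{shorten} its Gromov products at the corners are at most $\kappa$. For large $T$ it is therefore within a Hausdorff distance of $[o,xo]$ that depends only on $\kappa$. It follows that the orbit of $\langle A',B'\rangle$ is quasiconvex, so this group is convex cocompact. It also follows that the Euclidean distance from $xo$ to $x_1o$ tends to $0$ as $T\to\infty$, uniformly in $x$. The same is true of the distance from $x_1o$ to $L(A)\cup L(B)$, and the claim follows.
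\end{proof}

A \emph{collar} of a simple closed curve $\mu\subset\D K$ is a closed tubular neighborhood $U$ of $\mu$ in $K$. Its frontier is a properly embedded annulus. We write $K-U$ for the closure of $K\setminus U$. A \emph{longitude} of a loxodromic element $g$ is an oriented simple closed curve in $\D V_g$ which represents $g$.

\begin{prop}\label{surface}
Let $U,U'\subset V_g$ be disjoint collars of longitudes $\lambda,\lambda'$ of $g$. There is a surface group $\Sigma\subset\Lambda$ containing $g$ such that the natural projection embeds $J=V_g-(U\cup U')$ in $K(\Sigma)\cong S\times[0,1]$, as the product of $[0,1]$ and an annular neighborhood of a simple closed curve $c\subset S$.
\end{prop}
\begin{proof}
The interior of $(U\cup U')\cap\D V_g$ lifts to a union $O\subset\BS^2$ of two $g$-invariant open strips, and $J\cap\D V_g$ lifts to the two complementary strips $J_0,J_1$. Call a subgroup of $\Lambda$ \emph{narrow} if it is convex cocompact, contains $g$, and has limit set in $O\cup\Fix(g)$. If $A$ and $B$ are narrow and $\delta$ is small, then the group provided by Lemma \ref{combine} is narrow: it contains $g\in A\cap B$, and hence it suffices to check the condition on the limit set in a compact fundamental domain for $g$.

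Given $z\in O$, choose a closed round disk $E\subset O$ centered at $z$ and disjoint from its translates under $\langle g\rangle$. By (F1) there is a surface group $T$ whose limit set lies in the interior of $E$ and bounds there a Jordan domain containing $z$. After passing to a finite index subgroup of $T$, the half-space over the complement of $E$ embeds in $K(T)$. Remove it, remove the half-space over $E$ from $V_g$, and glue. This shows that $\langle g,T\rangle$ is narrow.

Choose finitely many such groups $T_1,\dots,T_n$, associated to points over $\lambda\cup\lambda'$, so that the $\langle g\rangle$-translates of their Jordan domains cover the preimage of $\lambda\cup\lambda'$. Discarding some, we may assume that none of these translates contains another. Then two which meet have intersecting boundaries. Thus the curves $g^jL(T_i)$ form two path connected $g$-invariant sets $X$ and $X'$, one in each strip of $O$. Each of these contains a $g$-invariant path running between the fixed points of $g$. Therefore $X\cup X'\cup\Fix(g)$ separates $J_0$ from $J_1$.

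Applying Lemma \ref{combine} repeatedly, we find a narrow group containing a finite index subgroup $T_i'$ of each $T_i$. By (F3) its subgroup $\Gamma=\langle g,T_1',\dots,T_n'\rangle$ is narrow too. We claim that $\Gamma$ is freely indecomposable. If $\Gamma$ acts on a tree with trivial edge stabilizers, then each group $g^jT_i'g^{-j}$ fixes a unique vertex. By (F3), two of these groups whose limit sets meet intersect nontrivially, and so fix the same vertex. We get one vertex for $X$ and one for $X'$. Both are fixed by $g$, so they coincide and $\Gamma$ fixes a vertex. This proves the claim, and hence $\D K(\Gamma)$ is incompressible.

Let $\Omega_0$ be the component of $\Omega(\Gamma)$ containing $J_0$, and let $\Sigma\ni g$ be its stabilizer in $\Gamma$. It is the fundamental group of a component of $\D K(\Gamma)$, and so a surface group by (F3). Since $\Omega_0/\Sigma$ is compact, $\Omega_0$ is one of the two components of $\Omega(\Sigma)$. The strip $J_1$ lies in $\Omega(\Gamma)\setminus\Omega_0$, and hence in the other one. Now $J$ is a compact subset of $(\BH^3\cup\Omega(\Sigma))/\langle g\rangle$. By (F2) it embeds in $K(\Sigma)$ once we replace $\Sigma$ by a finite index subgroup containing $g$. It is then a regular neighborhood of an incompressible annulus joining the two boundary components of $S\times[0,1]$, and such an annulus is isotopic to a vertical one \cite{Waldhausen}.
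\end{proof}

\section{}\label{sec-fill}
Fix a spin structure on $N$. It induces one on every $\Lambda$-manifold. Recall from \cite{Johnson} that an oriented surface $F$ in a spin $3$-manifold carries a quadratic form
$$q:H_1(F;\BZ/2)\to\BZ/2,\qquad q(x+y)=q(x)+q(y)+x\cdot y.$$
A simple closed curve $c$ is \emph{even}, meaning that $q(c)=0$, if and only if its induced spin structure bounds. For instance, the boundary of an embedded disk meeting $F$ transversely along its boundary is even. Changing the spin structure by a cohomology class $u$ adds $u$ to $q$. If we pull the spin structure back to a cover and $\tilde c$ covers $c$ with degree $m$, then
\begin{equation}\label{lift}
q(\tilde c)=1+m\,(q(c)+1).
\end{equation}
If all components of $\D F$ are even, then $q$ has an Arf invariant. When $F$ is connected, this invariant determines $q$ up to diffeomorphisms fixing $\D F$.

From now on all longitudes are longitudes of long elements. We identify longitudes which correspond to each other under conjugation in $\Lambda$, and write $-\lambda$ for $\lambda$ with the opposite orientation. Up to isotopy, any two longitudes of $g$ differ by a power of the twist along a meridian disk, and each twist changes $q$. If $K$ is thick and an oriented simple closed curve $\mu\subset\D K$ represents an element $g\ne 1$, then the cover of $K$ corresponding to $\langle g\rangle$ is an open subset of $V_g$. In this way we regard $\mu$ as a longitude, and its collars as subsets of $V_g$.

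Let $\alpha=(\lambda_1,\dots,\lambda_k)$ be a family of longitudes of elements $g_1,\dots,g_k$, with collars $U_i\subset V_{g_i}$. A \emph{filling} of $\alpha$ is a thick $\Lambda$-manifold
$$Y=(F\times[0,1])\cup\bigsqcup_i(V_{g_i}-U_i)$$
whose structure extends those of the pieces $V_{g_i}-U_i$. Here $F$ is a compact oriented surface without closed components, and the components of $\D F\times[0,1]$ are glued to the frontiers of the $U_i$ so that the oriented boundary of $F$ is parallel to the $\lambda_i$. The genus, Euler characteristic and Arf invariant of the filling are those of $F$. A filling for given collars is also one for larger concentric collars. We say that $\alpha$ \emph{bounds} if it has a filling for every choice of collars. Our goal is:

\begin{prop}\label{fill}
Suppose that $k\ge 1$, that $\sum[g_i]=0$ in $H_1(N)$, and that $\sum q(\lambda_i)=0$. Then, for every choice of collars, $\alpha$ has connected fillings of every sufficiently large genus. If $k=1$, then it has fillings of arbitrarily large genus with Arf invariant zero.
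\end{prop}

We first explain how fillings are attached to other manifolds.

\begin{lem}\label{glue}
Let $K$ be a thick $\Lambda$-manifold and $\mu_1,\dots,\mu_j\subset\D K$ disjoint oriented simple closed curves, none null-homotopic in $K$. Let $U_1,\dots,U_j$ be sufficiently small collars. For any filling $Y$ of a family $(\pm\mu_1,\dots,\pm\mu_j,\alpha)$ which uses these collars, let $K*Y$ be obtained by removing from $Y$ the $j$ corresponding solid tori and gluing in $K-\bigcup U_i$. Then $K*Y$ is a thick $\Lambda$-manifold.
\end{lem}
\begin{proof}
The structures match because near the frontier of $U_i$ both agree with that of the solid torus associated to $\mu_i$. Fix disjoint collars $U_i^+\subset K$. If $U_i$ is small, its hyperbolic distance from $K-U_i^+$ exceeds $R$. A closed geodesic in $K*Y$ of length at most $R$ then either lies in $K-\bigcup U_i$, or meets this set only within $\bigcup(U_i^+-U_i)$. In the first case it is a closed geodesic of $K$, and in the second case one of $Y$. Both are impossible.
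\end{proof}

Suppose in particular that $K\cong S\times[0,1]$ and that the $\mu_i$ are the components of the oriented boundary $\D S\times\{\frac12\}$. If $Y$ fills $(-\mu_1,\dots,-\mu_j,\alpha)$ with surface $F$, then $K*Y$ fills $\alpha$ with surface $F\cup S$, after discarding closed components. We call this \emph{gluing with $K$}. For example, if $\lambda,\lambda'$ are disjoint longitudes of $g$, then gluing with $V_g$ joins two boundary components $\lambda$ and $-\lambda'$ by an annulus.

\begin{lem}\label{cylinder}
Let $\lambda,\lambda'$ be isotopic longitudes of $g$ and let $m\ge1$. For every choice of collars, $(\lambda,-\lambda')$ has a connected filling of positive genus with $\chi\equiv0\pmod m$. If $\lambda,\lambda'$ are disjoint and even, then it also has connected fillings with either Arf invariant.
\end{lem}
\begin{proof}
Suppose first that $\lambda,\lambda'$ are disjoint. Shrink the collars until they are disjoint, and take $\Sigma,S,c,J$ as in Proposition \ref{surface}. We are free to replace $\Sigma$ by any finite index subgroup containing $g$. After passing to a double cover we may assume that $c$ does not separate, a property which persists in further covers.

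Next we make $K(\Sigma)$ thick. Choose a homomorphism $\rho:\Sigma\to\BZ$ with $\rho(g)=1$. Up to conjugacy there are finitely many $s\in\Sigma\setminus\{1\}$ which are not long, and no such $s$ is conjugate to $g^{\rho(s)}$. Surface groups are conjugacy separable \cite{Stebe}, so there is a homomorphism $\tau$ to a finite group such that $\tau(s)$ is not conjugate to $\tau(g)^{\rho(s)}$ for any of these $s$. The subgroup $\{x\mid\tau(x)=\tau(g)^{\rho(x)}\}$ has finite index, contains $g$, and contains no conjugate of any such $s$. Replace $\Sigma$ by it, and then pass to the cyclic cover of degree $2m$ dual to $c$.

Let $F$ be $S$ cut along $c$. It is connected, has genus at least $2$, and $m$ divides $\chi(F)$. Attach $V_g-U$ and $V_g-U'$ to the closure $F\times[0,1]$ of $K(\Sigma)\setminus J$. The group of the resulting $\Lambda$-manifold is contained in $\Sigma$, so it is thick, and it is the desired filling.

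If $\lambda$ is even, then $F$ and $S$ have the same Arf invariant. Since $F$ has genus at least $2$, it contains simple closed curves $a,b$ meeting once and with $q(a)$ prescribed. Consider the double cover of $S$ dual to $a$, to which $c$ lifts. The complement of the handle spanned by $a,b$ lifts to two copies of itself, whose contributions to the Arf invariant cancel. The remaining handle is spanned by a lift of $a$ and by the double cover of $b$, on which $q=1$ by \eqref{lift}. So this cover yields a filling with Arf invariant $q(a)$.

In general there is a sequence of longitudes $\lambda=\lambda_0,\dots,\lambda_{2n+1}=\lambda'$ in which consecutive terms are disjoint. The parity of its length is arranged by inserting a parallel copy of one term. Take the fillings of $(\lambda_{2i},-\lambda_{2i+1})$ just constructed and glue with $n$ copies of $V_g$.
\end{proof}

Lemma \ref{cylinder} allows us to \emph{cancel}. Suppose that $(\alpha,\lambda,-\lambda')$ bounds, with $\lambda,\lambda'$ isotopic. Choose longitudes $\nu$ disjoint from $\lambda$ and $\nu'$ disjoint from $\lambda'$, add a filling of $(\nu',-\nu)$, and glue with two copies of $V_g$. We see that $\alpha$ bounds. The two cancelled boundary components have been joined by a connected surface whose Euler characteristic can be taken to be divisible by any given $m$. In the same way we may replace a member of a family by an isotopic one.

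\begin{lem}\label{pants}
Let $(g_1,g_2)$ be good, let $g_3=(g_1g_2)^{-1}$, and let $\lambda_i$ be longitudes of $g_i$ with $\sum q(\lambda_i)=0$. For every $m\ge1$ and every choice of collars, $(\lambda_1,\lambda_2,\lambda_3)$ has a connected filling with $\chi\equiv-1\pmod m$.
\end{lem}
\begin{proof}
The manifold $K=K(\langle g_1,g_2\rangle)$ is a handlebody, so every automorphism of its fundamental group is induced by a diffeomorphism. Hence we can write $K=S\times[0,1]$, where $S$ is a pair of pants whose boundary curves $\mu_i$ represent the $g_i$. These curves are disjoint and their sum is null-homologous in $\D K$, so $\sum q(\mu_i)=0$. Thus $\lambda_i$ is obtained from $\mu_i$ by $n_i$ meridional twists, where $n_1+n_2+n_3$ is even.

The product of $[0,1]$ with an arc in $S$ from $\mu_1$ to $\mu_2$ is a disk which meets these two curves once and misses $\mu_3$. For $i=1,2$, exactly one of its lifts to $V_{g_i}$ meets the longitude $\mu_i$, and this lift is a meridian disk. Twisting the product structure along the disk therefore changes $(n_1,n_2,n_3)$ by $\pm(1,1,0)$. Likewise we can change it by $\pm(1,0,1)$ and $\pm(0,1,1)$, so we may assume that all $n_i$ vanish. Now take fillings of $(\lambda_i,-\mu_i)$ from Lemma \ref{cylinder} and glue with $K$.
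\end{proof}

\begin{proof}[Proof of Proposition \ref{fill}]
Call two families $\alpha,\beta$ equivalent if $(\alpha,-\beta)$ bounds. This relation is reflexive by Lemma \ref{cylinder}, symmetric because we can reverse the orientation of $F$, and transitive by cancellation. The equivalence classes form an abelian group $G$ under union, and a family bounds if and only if its class is zero.

Every long element $g$ is part of a good pair. Hence Lemma \ref{pants} shows that all even longitudes of $g$ have the same class $\phi(g)\in G$, and that
\begin{equation}\label{additive}
\phi(gh)=\phi(g)+\phi(h)\quad\text{whenever $(g,h)$ is good.}
\end{equation}
We claim that $\phi$ extends to a homomorphism $\Lambda\to G$. Given $a\in\Lambda$, use Lemma \ref{handle} (2) to find $x$ such that $x$ and $ax$ are long, and set $\psi(a)=\phi(ax)-\phi(x)$. If $y$ is such that $(x,x^{-1}y)$ and $(ax,x^{-1}y)$ are good, then \eqref{additive} gives
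$$\phi(ax)-\phi(x)=\phi(ay)-\phi(y).$$
By Lemma \ref{handle} (2) a single $y$ works for any two choices of $x$, so $\psi$ is well defined. Choosing $x$ with $x,bx,abx$ long, we get $\psi(ab)=\psi(a)+\psi(b)$. If $a$ is long, choosing $(a,x)$ good gives $\psi(a)=\phi(a)$. This proves the claim. Since $G$ is abelian, an even longitude of an element of $[\Lambda,\Lambda]$ bounds.

We have thus found connected fillings if $k=1$. If $k\ge2$, conjugate $g_2$ so that $(g_1,g_2)$ is good, and choose a longitude $\nu$ of $g_1g_2$ with $q(\nu)=q(\lambda_1)+q(\lambda_2)$. The families $(\lambda_1,\lambda_2,-\nu)$ and $(\nu,\lambda_3,\dots,\lambda_k)$ have connected fillings for all collars, by Lemma \ref{pants} and by induction. Cancelling $\nu$ we get a connected filling of $\alpha$.

It remains to adjust the genus. Let $\lambda'$ be a longitude of $g_1$ disjoint from $\lambda_1$, and fix collars of $\lambda_1$ and $\lambda'$ small enough for gluing with $V_{g_1}$, the first inside the given collar. Let $E$ be a connected filling of $(\lambda_1,-\lambda')$ with these collars. Gluing with $V_{g_1}$ attaches $E$ to a connected filling of $\alpha$ and produces a new one with the same collars, so the operation can be repeated. Genera add, and so do Arf invariants if $k=1$. By Lemma \ref{cylinder} there is such an $E$ of some genus $m\ge1$. By Lemma \ref{pants} there are $\nu_2,\nu_3$ such that $(\lambda_1,\nu_2,\nu_3)$ and $(-\lambda',-\nu_2,-\nu_3)$ have connected fillings with $\chi\equiv-1\pmod{2m}$. Cancelling $\nu_2$ and $\nu_3$ gives a second $E$ with $\chi\equiv-2\pmod{2m}$, that is, with genus congruent to $1$ modulo $m$. Attaching copies of these two, we reach every sufficiently large genus. If $k=1$, attaching one more $E$ from Lemma \ref{cylinder} makes the Arf invariant zero.
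\end{proof}

\section{}\label{sec-five}
If $H_1(N)\neq0$, then a surface provided by Proposition \ref{fill} may contain curves which are not null-homologous in $N$, and no further surface can be attached along one of these alone. We get around this by arranging the curves into fibers of a covering whose sums are null-homologous.

For a finite covering $p$, we denote by $p^!$ the transfer, which sends the homology class of a curve to that of its full preimage. A covering is \emph{even} if its monodromy consists of even permutations. Notice that if $p:F'\to F$ has odd degree and $q$ is a quadratic form on $F'$, then $q\circ p^!$ is a quadratic form on $F$.

\begin{lem}\label{fold}
Let $F,F'$ be compact connected oriented surfaces with $\chi(F')=5\chi(F)$, where $F$ has one boundary component and genus $h\ge r+4$. Let $q$ be a quadratic form on $F'$, and $\theta$ a homomorphism from $H_1(F')$ to an abelian group generated by $r$ elements. Every even, orientation preserving covering $\D F'\to\D F$ of degree five extends to a covering $p:F'\to F$ with monodromy group $A_5$ such that $\theta\circ p^!=0$ and $q\circ p^!$ has Arf invariant zero.
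\end{lem}
\begin{proof}
Let $a_1,b_1,\dots,a_h,b_h$ be standard generators of $\pi_1(F)$. Every element of $A_5$ is a commutator. So we can send $a_1,b_1$ to elements of $A_5$ whose commutator is the given boundary monodromy, $a_2,a_3$ to generators of $A_5$, and the other generators to the identity. The associated cover is connected and has the same boundary and Euler characteristic as $F'$. Hence we get an extension $p:F'\to F$.

Let $B\subset H_1(F')$ be spanned by the boundary curves. Every automorphism of $H_1(F')$ which fixes $B$ pointwise and preserves the intersection form is induced by a diffeomorphism fixing $\D F'$. Indeed, Dehn twists realize the symplectic group of $H_1(F')/B$, and sliding boundary components along loops realizes the automorphisms which are trivial modulo $B$. Since we may precompose $p$ with such a diffeomorphism, we are free to change $(\theta,q)$ by such an automorphism.

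The composition of $p^!$ with $H_1(F')\to H_1(F',\D F')$ is Poincar\'e dual to $p^*:H^1(F)\to H^1(F')$. The latter is injective modulo every prime, because $A_4$ normally generates $A_5$ and hence $\pi_1(F')$ normally generates $\pi_1(F)$. Therefore $T=p^!H_1(F)$ projects isomorphically onto a direct summand of $H_1(F')/B$.

For $j\ge4$, the $j$-th handle of $F$ lifts to five handles, with bases $a_j^i,b_j^i$ for $i=1,\dots,5$. Let $H_j$ be the span of these ten classes, and $H=\bigoplus_{j\ge4}H_j$. By the previous paragraph, $B$ has a complement in $H^\perp$ which contains the transfers of the first three handles. Adding $H$ to it, we get a complement $L$ of $B$ in $H_1(F')$ which contains $T$ and $H$. The intersection form is unimodular on $L$.

The restriction of $\theta$ to $L$ factors through $\BZ^r$, so there are $v_1,\dots,v_r\in L$ such that $\theta$ vanishes on their orthogonal complement in $L$. Every vector of a unimodular symplectic lattice lies in a unimodular plane, so by induction the $v_i$ lie in a unimodular sublattice of rank $2r$. Another such sublattice is
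$$L_0=\langle a_j^1-a_j^2,\ b_j^1-b_j^3\mid 4\le j\le r+3\rangle.$$
Any two are related by a symplectic automorphism of $L$, so we may assume that all $v_i$ lie in $L_0$. Now $L_0$ is orthogonal to $T$ and to $H_h$. Hence $\theta$ vanishes on both.

Finally, symplectic automorphisms of $H_h$, extended by the identity on $H_h^\perp$, do not change $\theta$. Using one of them we may assume that $q$ vanishes on $a_h^1,b_h^1,a_h^2,b_h^2$. Then the substitution $a_h^1\mapsto a_h^1+b_h^1$ changes $q(p^!a_h)$, the substitution $b_h^2\mapsto b_h^2+a_h^2$ changes $q(p^!b_h)$, and neither affects the value of $q\circ p^!$ on any other generator. So we can make $\sum_jq(p^!a_j)\,q(p^!b_j)$ vanish.
\end{proof}

\section{}\label{sec-cantor}
We prove Theorems \ref{sat1} and \ref{sat2} simultaneously. For the first alone, ignore everything concerning the covering $p$ below. Write $N=\BH^3/\Lambda$ and $N'=\BH^3/\Lambda'$, where now $H_1(N)=0$. Passing to a double cover, we may assume that $N'$ is orientable. Fix orientations and spin structures on $N$, $N'$ and $W$, and a Riemannian metric on $W$. We use the previous sections with $2R$ in place of $R$.

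A \emph{stage} consists of a compact connected $3$-dimensional submanifold $K\subsetneq W$, an even five-sheeted covering $p:K'\to K$, a thick $\Lambda$-structure on $K$ and a thick $\Lambda'$-structure on $K'$. We require that both structures induce the orientation coming from $W$, and that:
\begin{itemize}
\item[(a)] The spin structures on $K$ coming from $N$ and from $W$ agree.
\item[(b)] The composition of $p^!:H_1(K)\to H_1(K')$ with the natural map $\theta:H_1(K')\to H_1(N')$ is zero.
\item[(c)] We have $u\circ p^!=0$, where $u\in H^1(K';\BZ/2)$ is the difference of the spin structures coming from $N'$ and from $W$.
\end{itemize}

Suppose that $D\times[0,1]\subset W$ is a $2$-handle attached to $K$. By a \emph{wall} in this $2$-handle we mean a product neighborhood $F\times[0,1]\subset D\times[0,1]$ of the surface obtained from the core disk by adding some number of small unknotted handles, with $\D F\times[0,1]=\D D\times[0,1]$. It cuts the $2$-handle into two handlebodies. Since $F$ has a symplectic basis of curves bounding disks in its complement, its Arf invariant in $W$ is zero.

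\begin{lem}\label{extend}
Consider a stage on $K$ and a compact subset $P$ of the interior of $K$. There is a stage on $K^+$ whose covering extends $p$, and whose structures agree with the given ones on $P$ and $p^{-1}(P)$, where $K^+\subset W$ is the union of $K$ with
\begin{enumerate}
\item a given exterior product neighborhood of $\D K$, or
\item a given $1$-handle, or
\item a suitable wall in a given $2$-handle, provided that the attaching curve $\gamma$ is not null-homotopic in $K$ and no component of $p^{-1}(\gamma)$ is null-homotopic in $K'$.
\end{enumerate}
\end{lem}
\begin{proof}
Enlarge $P$ so that it is a deformation retract of $K$. Then (a)--(c) continue to hold on $H_1(K)$, and only need to be checked on new classes. In case (1) we simply stretch a product neighborhood of $\D K$ disjoint from $P$.

In case (2), let $c$ be a loop running once over the handle. Extend $p$ over the handle so that the monodromy of $c$ is even. Apply Lemma \ref{handle} once to $K$ and five times to $K'$, with small half-spaces at the feet of the handles, and identify the results with $K^+$ and its cover by diffeomorphisms which are the identity over $P$. The class $\theta(p^!c)$ is the sum of $\pm[x]$, where $x$ is the last pairing used, and of a class independent of $x$. So we can choose $x$ in such a way that (b) holds. Composing one of our identifications with a full twist along the cocore of a handle changes the spin structure by the class dual to that cocore. We do so, if necessary, in $K^+$ to obtain (a), and then in one of the five lifted handles to obtain (c).

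In case (3), the curve $\gamma$ is even by (a), and it is null-homologous in $N$. Let $\gamma_1,\dots,\gamma_k$ be the components of $p^{-1}(\gamma)$. Their sum is null-homologous in $N'$ by (b). An even permutation of five letters has an odd number of cycles. Hence \eqref{lift} shows that, for any even five-sheeted covering, a quadratic form $q$ and its pull-back $\tilde q$ satisfy
\begin{equation}\label{transfer}
\tilde q\circ p^!=q.
\end{equation}
Together with (c) this gives $\sum q'(\gamma_i)=0$, where $q'$ denotes the form coming from $N'$. Thus Proposition \ref{fill} applies both to $\gamma$ and to $(\gamma_1,\dots,\gamma_k)$.

Choose a collar $U$ of $\gamma$, disjoint from $P$, such that $U$ and the components of $p^{-1}(U)$ are small enough for Lemma \ref{glue}. Take a filling of $\gamma$ whose surface $F$ has Arf invariant zero and large genus $h$. Take also a connected filling of $(\gamma_1,\dots,\gamma_k)$ whose surface $F'$ has genus $5h-\frac12(k+3)$, so that $\chi(F')=5\chi(F)$. Lemma \ref{glue} provides thick structures on
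$$(K-U)\cup(F\times[0,1])\quad\text{and}\quad(K'-p^{-1}(U))\cup(F'\times[0,1]).$$
We identify $K-U$ with $K$ by a diffeomorphism supported near $U$ which takes the frontier of $U$ to the attaching annulus, and we lift this identification to $K'$. After an isotopy of the product structure, the restriction of $p$ to $\D F'\times[0,1]$ is a product. By Lemma \ref{fold} it extends to an even covering $F'\times[0,1]\to F\times[0,1]$ such that $\theta\circ p^!=0$ on $H_1(F)$ and $q'\circ p^!$ has Arf invariant zero.

Let $q$ be the form on $F$ coming from $N$. Composing $p$ with a diffeomorphism of $F$ fixing the boundary, we arrange that $q'\circ p^!=q$. Likewise we identify $F\times[0,1]$ with a wall of genus $h$ in such a way that $q$ is the form coming from $W$. Now (a) and (b) hold on $H_1(F)$, and so does (c) by \eqref{transfer}. Since $H_1(K)$ and $H_1(F)$ generate $H_1(K^+)$, we are done.
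\end{proof}

\begin{proof}[Proof of Theorems \ref{sat1} and \ref{sat2}]
We construct stages on submanifolds $K_1\subset K_2\subset\cdots$ of $W$, each covering extending the previous one, and compact sets $P_n$ in the interior of $K_n$. Writing $X_n$ for the closure of $W\setminus K_n$, we require for all $n\ge1$:
\begin{enumerate}
\item $X_{n+1}$ lies in the interior of $X_n$, and has at least two components in each component of $X_n$.
\item The components of $X_{n+1}$ have diameter less than $1/n$, and $X_{n+1}$ is covered by sets $E_i$ with $\sum\diam(E_i)^{1+1/n}<1/n$.
\item The structures of stages $n$ and $n+1$ agree on $P_n$ and on $p^{-1}(P_n)$.
\item $P_{n+1}$ contains $K_n$. In the hyperbolic metrics of stage $n+1$, the sets $P_{n+1}$ and $p^{-1}(P_{n+1})$ contain the $1$-neighborhoods of $P_n$ and $p^{-1}(P_n)$ respectively.
\end{enumerate}
Let us see first that this suffices. By (1) and (2), $C=\bigcap X_n$ is a Cantor set of Hausdorff dimension at most $1$. By (3) and (4), the manifold $M=W\setminus C=\bigcup P_n$ and a five-sheeted cover $M'$ inherit hyperbolic metrics and local isometries to $N$ and $N'$. The cover is connected, since its monodromy group over any wall is $A_5$. By (4), a path of length less than $m$ which starts in $P_n$ stays in $P_{n+m}$, and similarly in $M'$. So both metrics are complete, and the local isometries are covering maps. Every geodesic loop in $M$ or $M'$ is a geodesic loop at some stage, and is hence longer than $2R$. This gives the bound on the injectivity radius.

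If $C$ had Hausdorff dimension less than $1$, then almost every small metric sphere about a point of $C$ would miss $C$. Such a sphere has points of $C$ on both sides and is thus nontrivial in $H_2(M)$. This is impossible because $M$ is aspherical.

To start the construction, let $K_1$ be a ball, $p$ the trivial covering, and $P_1$ a point, and identify each of the six balls with $\ball$. Given stage $n$, triangulate $X_n$ finely, with at least two tetrahedra in each component. Choose a forest in the $1$-skeleton which contains all interior vertices and each of whose trees meets $\D X_n$ in a single vertex. A thin regular neighborhood of the union of $K_n$ and the $2$-skeleton is obtained from $K_n$ by adding an exterior product neighborhood of the boundary, which absorbs the forest, then $1$-handles, and then $2$-handles. Its complement consists of one ball for each tetrahedron.

Cut the core of each $2$-handle along an arc. This divides the $2$-handle into a new $1$-handle and two $2$-handles, each of which runs once over the new $1$-handle. Use Lemma \ref{extend}, with $P=P_n$, to extend the stage over the product neighborhood and over all the $1$-handles. At this point each attaching curve, and each component of its preimage, meets some cocore exactly once. So these curves are not null-homotopic, and represent nontrivial elements of $\Lambda$ or $\Lambda'$. This remains true under further extensions as in the proof of Lemma \ref{extend}, which do not change the homotopy classes of the maps to $N$ and $N'$ on the part already built. We can therefore extend the stage over a wall in each of the $2$-handles in turn.

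Each complementary ball has now been enlarged by handlebodies contained in the adjacent $2$-handles, attached along disks. Thus the complement consists of one handlebody for each tetrahedron. These handlebodies lie in the interior of $X_n$, and have diameter less than $1/n$ if the triangulation is fine enough. By case (1) of Lemma \ref{extend} we can shrink them into the $\delta$-neighborhood of a fixed piecewise smooth spine, for any $\delta>0$. This neighborhood is covered by $O(1/\delta)$ balls of radius $2\delta$, so (2) holds for small $\delta$. This defines stage $n+1$. Its metrics are complete, so we can choose a compact set $P_{n+1}$ satisfying (4).
\end{proof}

\begin{bem}
In proving Theorem \ref{sat1} we could have started with $K_1=V_g$ for any $g\in\Lambda\setminus\{1\}$, taking $R$ small and twisting the embedding $V_g\to\BS^3$ so that (a) holds. Since Cantor set complements in $\BS^3$ have trivial first homology, we deduce that \emph{a closed hyperbolic $3$-manifold is an integral homology sphere if and only if each of its loops lifts to a loop in some cover homeomorphic to the complement of a Cantor set in $\BS^3$}.
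\end{bem}

We finish by showing that five sheets are needed.

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\tilde C$ be the preimage of $C$ in the universal cover $\tilde W$ of $W$, and let $Z=\tilde W\setminus\tilde C$. By Alexander duality $Z$ is connected, $H_1(Z)=0$ and $H_2(Z)\ne0$. So $\pi_1(Z)$ is a perfect subgroup of $\pi_1(W\setminus C)$. The symmetric group on four letters is solvable, and hence $\pi_1(Z)$ is contained in every subgroup of index at most four. If the corresponding cover covered $N'$, then so would $Z$.

The second derived subgroup of $\pi_1(N')$ lies in the commutator subgroup of the fundamental group of the fiber, and is therefore free. Thus $\pi_1(N')$ has no nontrivial perfect subgroup. It would follow that $Z$ is homeomorphic to $\BH^3$, contradicting $H_2(Z)\neq0$.
\end{proof}

\end{document}
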